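\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\R}{\mathbb R}
\newcommand{\sph}{\mathbb S}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bc}{\bar c}
\newcommand{\hc}{\hat c}
\newcommand{\bg}{\bar g}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\sfq}{\mathsf q}
\newcommand{\sfe}{\mathsf e}

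\begin{document}

\title[Warped product spaces with free ends]{Scalar curvature rigidity of warped product spaces with free ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove scalar curvature extremality and rigidity, in the spin setting, for log-concave warped products on which neither completeness nor a boundary condition is imposed. The admissibility hypothesis of Wang and Xie on the warping function $\varphi$ is replaced by the divergence of $\int\varphi^{-n}$ at both ends. For toric leaves this is necessary and sufficient, which answers their question. For positively curved leaves the ends need not degenerate at all. In particular, $\sph^n$, $n\geq3$, stays rigid after two small antipodal balls are removed, and we determine asymptotically the least width of a rigid equatorial band. We also show that an open geodesic ball in the unit sphere is extremal exactly when its radius is at least $\pi/2$, confirming a conjecture of Gromov, and rigid exactly when its radius exceeds $\pi/2$.
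\end{abstract}
\maketitle

\section{Introduction}

A basic question about scalar curvature is whether a given metric can be enlarged without lowering its scalar curvature somewhere. Llarull \cite{Ll} showed that the round sphere cannot, and Goette and Semmelmann \cite{GS} treated closed manifolds with nonnegative curvature operator and nonzero Euler characteristic. Convex hypersurfaces and their products were added in \cite{LSW,LZ,FSS}. The spin assumption has recently been removed from the distance non-increasing version of Llarull's theorem \cite{WWXZ}. On manifolds with boundary one also compares mean curvatures. This was done by Lott \cite{Lott}, for log-concave warped products by Cecchini--Zeidler \cite{CZ} and B\"ar--Brendle--Hanke--Wang \cite{BBHW}, and for more general domains and conformal metrics in \cite{CW,WX2}.

Gromov \cite{G4} discovered that some incomplete spaces are rigid with no condition at their ends. The main example is the sphere with two antipodal punctures; see \cite{HKKZ} for dimension three and \cite{BBHW,WX} for all dimensions. The most general result of this kind that we know is due to Wang and Xie \cite[Theorem 1.3]{WX}. It concerns $n$-dimensional warped products
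\begin{equation}\label{eq:M}
M=(-c,c)\times X,\qquad g=dr^2+\varphi(r)^2g_X,\qquad \psi:=\varphi'/\varphi,
\end{equation}
whose warping function is \emph{admissible}. This means that $\varphi$ is log-concave, that it tends to $0$ at both ends, and that near each end $\psi'+n\psi^2/2$ is non-decreasing in the direction of that end. They showed that the last condition cannot simply be dropped, and asked what happens in a range of examples which it excludes.

In this paper we find the optimal replacement for admissibility, and we show that curvature of the leaf makes degeneration unnecessary. All manifolds in the statements are connected, oriented and of dimension $n\geq2$, and warping functions are smooth and positive.

\begin{definition}
A \emph{comparison map} is a smooth proper map $f\colon(N,\bg)\to(M,g)$ of nonzero degree, between possibly incomplete manifolds without boundary, which is spin (that is, $w_2(TN)=f^*w_2(TM)$), is distance non-increasing, and satisfies $\Sc_{\bg}\geq f^*\Sc_g$. We call $(M,g)$ \emph{extremal} if $\Sc_{\bg}=f^*\Sc_g$ for every comparison map, and \emph{rigid} if every comparison map is a local isometry.
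\end{definition}

The leaf $X$ may be any finite Riemannian product of
\begin{enumerate}[label=(\roman*)]
\item closed convex hypersurfaces of Euclidean spaces,
\item closed manifolds with nonnegative curvature operator and nonzero Euler characteristic, and
\item flat tori.
\end{enumerate}
This includes all the leaves of \cite{WX}. Put
\[
\lambda_n=n-2-\frac1{n-1}.
\]
Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $(M,g)$ be as in \eqref{eq:M}, with $X$ as above and $\varphi$ log-concave. Assume one of the following.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $\displaystyle\int_{-c}^0\varphi^{-n}\,dr=\int_0^c\varphi^{-n}\,dr=\infty$.
\item $n\geq3$, the curvature operator of $X$ is bounded below by a constant $K>0$, and $\varphi$ has a critical point $r_0$ such that the solution of
\begin{equation}\label{eq:w}
(\varphi^nw')'+\lambda_nK\varphi^{n-2}w=0,\qquad w(r_0)=1,\quad w'(r_0)=0,
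\end{equation}
has a zero in $(-c,r_0)$ and a zero in $(r_0,c)$.
\end{enumerate}
Then $(M,g)$ is extremal. If moreover $\log\varphi$ is not affine on any interval, then every comparison map $f\colon(N,\bg)\to(M,g)$ has the following properties.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $N=(-c,c)\times Y$, $\bg=dr^2+\varphi(r)^2g_Y$ and $f=\id\times f_Y$.
\item If $X$ has positive Ricci curvature, then $f$ is a local isometry.
\end{enumerate}
\end{theorem}

Every admissible function satisfies (A). Indeed, $u=\varphi^{n/2}$ satisfies $u''=\frac n2(\psi'+\frac n2\psi^2)u$, which is then bounded below. Since $u\to0$ at the ends, we get $u\leq C(c-|r|)$. Thus Theorem \ref{thm:main} contains \cite[Theorem 1.3]{WX}. For toric leaves none of its hypotheses on $\varphi$ can be weakened.

\begin{theorem}\label{thm:torus}
Let $X$ be a flat torus and $\varphi$ any warping function on $(-c,c)$. Then $(M,g)$ is extremal if and only if $\varphi$ is log-concave and satisfies \textup{(A)}. In that case \textup{(I)} holds for all comparison maps if and only if $\log\varphi$ is not affine on any interval.
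\end{theorem}

For $\varphi=\cos^br$ on $(-\pi/2,\pi/2)$, extremality and (I) therefore hold exactly when $b\geq1/n$. The range $1/n\leq b<2/n$ is the content of \cite[Question 4.2]{WX}.

Condition (B) involves only a compact subinterval of $(-c,c)$. It therefore allows ends across which the metric extends smoothly. For the round sphere, it lets us enlarge the two punctures to balls. For $\lambda>0$, let $\rho_n(\lambda)$ be the first positive zero of the solution of
\begin{equation}\label{eq:cos}
(w'\cos^nr)'+\lambda w\cos^{n-2}r=0,\qquad w(0)=1,\quad w'(0)=0 .
\end{equation}

\begin{theorem}\label{thm:band}
Let $n\geq3$ and $0<c\leq\pi/2$, and let $M_c$ be the open $c$-neighborhood of the equator in the unit sphere $\sph^n$.
\begin{enumerate}[label=$(\arabic*)$]
\item $M_c$ is rigid if $c>\rho_n(\lambda_n)$. Here $\rho_n(\lambda_n)<\pi/2$, and for $n\geq4$ we have $\tan^2\rho_n(\lambda_n)\leq2/\lambda_n$.
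\item $M_c$ is not extremal if $c<\rho_n(n-2)$.
\item As $n\to\infty$, both thresholds are asymptotic to $z_0/\sqrt n$, where $z_0=1.30\ldots$ is the positive zero of the even solution of $w''-zw'+w=0$.
\end{enumerate}
\end{theorem}

By (2) and Sturm comparison, $\lambda_n$ cannot be replaced in (B) by any number larger than $n-2$. When only one ball is removed, we obtain the exact threshold.

\begin{theorem}\label{thm:ball}
An open geodesic ball of radius $R\in(0,\pi]$ in the unit sphere $\sph^n$ is extremal if and only if $R\geq\pi/2$. It is rigid if and only if $R>\pi/2$.
\end{theorem}

In particular, no metric $\bg\geq g$ on the hemisphere has $\Sc_{\bg}>n(n-1)$, whatever its behavior at the boundary. This extremality of balls of radius $R\geq\pi/2$ was conjectured by Gromov \cite{G101}. By scaling, a smooth proper map of nonzero degree from a possibly incomplete spin manifold with $\Sc\geq n(n-1)$ to the open hemisphere has Lipschitz constant at least $1$. In the spin case this is the sharp form of the bound of order $n^{-1/2}$ in \cite[Section 3]{G18}.

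As in \cite{CZ,BBHW,WX}, we use twisted Dirac operators with potentials on compact pieces of $N$, and we treat odd dimensional factors by the suspension of \cite{Ll,LSW,LZ}. There are two new ingredients. First, our potentials are built from minors of $df$. The resulting curvature term is concave in each singular value of $df$, so its sign has to be checked only when $df$ is an isometry. There it is an explicit operator on differential forms, and its terms need not be nonnegative one by one. Second, the unknown mean curvature of the compact pieces is absorbed by a solution of a Riccati equation. The error this causes tends to zero when a certain integral diverges.

We do not remove the spin assumption, and for curved leaves we do not determine the exact threshold; see Question \ref{q:band}.

The paper is organized as follows. Section \ref{sec:est} contains the general estimates. Theorem \ref{thm:main} is proved in Section \ref{sec:warp} and Theorem \ref{thm:ball} in Section \ref{sec:ball}. In Section \ref{sec:bands} we construct the examples needed for Theorems \ref{thm:torus} and \ref{thm:band}.

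\section{Some estimates for Dirac operators with potentials}\label{sec:est}

Throughout the paper $m=n-1$.

\subsection{A divergence formula}\label{sec:div}
Let $(N,\bg)$ have dimension $n$. Let $V\to N$ be an oriented Euclidean bundle of rank $n+d$ with a metric connection, such that $TN\oplus\R^d\oplus V$ is spin, and let $E$ be the graded spinor bundle of this sum. We write $\bc$ for the Clifford action of $TN\oplus\R^d$, and $\hc$ for $\sqrt{-1}$ times that of $V$. Thus $\bc(\xi)$ is skew-adjoint, $\hc(v)$ is self-adjoint, and
\[
\bc(\xi)^2=-|\xi|^2,\qquad \hc(v)^2=|v|^2,\qquad \bc(\xi)\hc(v)=-\hc(v)\bc(\xi).
\]
We identify $TN$ with $T^*N$. Both actions extend to exterior algebras, a wedge of orthonormal vectors acting as the product of its factors. For a $\Lambda^*V$-valued form we set
\[
[v\otimes\alpha]=\hc(v)\bc(\alpha),\qquad v\in\Lambda^*V,\quad\alpha\in\Lambda^*T^*N.
\]
Let $e_0,\dots,e_m$ be a local orthonormal frame of $TN$ and $D=\sum_i\bc(e_i)\nabla_{e_i}$. The Lichnerowicz formula reads
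\[
D^2=\nabla^*\nabla+\tfrac14\Sc_{\bg}+[\cF],
\]
where $\cF\in\Omega^2(N;\Lambda^2V)$ is a universal multiple of the curvature of $V$.

A \emph{potential} is a form $\beta=\sum_k\beta_k$ with $\beta_k\in\Omega^k(N;\Lambda^{k+1}V)$. Wedging $\xi\in TN$ onto the form part, we define
\[
B_\xi=[\xi\wedge\beta],\qquad A=\frac1m\sum_i\bc(e_i)B_{e_i}=\frac1m\sum_k(-1)^k(n-k)[\beta_k].
\]
In orthonormal bases, each monomial of $B_\xi$ is a real multiple of a product of commuting self-adjoint factors $\hc(v)\bc(e)$. Each monomial of $A$ has one further factor $\hc(v')$, which commutes with the others. So $B_\xi$ is self-adjoint and even, and $A$ is self-adjoint and odd. We associate with $\beta$ a connection and an endomorphism:
\begin{align}
\cQ_\xi&=\nabla_\xi+B_\xi+\bc(\xi)A,\notag\\
\cR&=\tfrac14\Sc_{\bg}+[\cF+d^\nabla\beta]-\sum_iB_{e_i}^2+mA^2.\label{eq:R}
\end{align}

\begin{lemma}\label{lem:div}
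Suppose that $D\sigma=A\sigma$, and define a vector field $U$ by
\[
\langle U,\xi\rangle=\operatorname{Re}\langle\nabla_\xi\sigma+\bc(\xi)D\sigma+B_\xi\sigma,\sigma\rangle .
\]
Then $\operatorname{div}U=|\cQ\sigma|^2+\langle\cR\sigma,\sigma\rangle$.
\end{lemma}

\begin{proof}
Both Clifford actions are parallel, so $\sum_i(\nabla_{e_i}B)_{e_i}=[d^\nabla\beta]$. By the Lichnerowicz formula,
\[
\operatorname{div}U=|\nabla\sigma+B\sigma|^2-|B\sigma|^2-|D\sigma|^2+\big\langle(\tfrac14\Sc_{\bg}+[\cF+d^\nabla\beta])\sigma,\sigma\big\rangle .
\]
We have $\sum_i\bc(e_i)\cQ_{e_i}\sigma=(1+m-n)A\sigma=0$. Therefore
\[
|\nabla\sigma+B\sigma|^2=\sum_i|\cQ_{e_i}\sigma-\bc(e_i)A\sigma|^2=|\cQ\sigma|^2+n|A\sigma|^2,
\]
and the lemma follows.
\end{proof}

\subsection{Reduction to isometries}\label{sec:red}
Fix $x\in N$, an $n$-dimensional subspace $V_0\subset V_x$, and algebraic forms
\[
\beta^\circ\in\bigoplus_k\Lambda^{k+1}V_0\otimes\Lambda^kV_0^*,\qquad \gamma^\circ\in\bigoplus_k\Lambda^kV_0\otimes\Lambda^kV_0^* .
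\]
For a linear map $L\colon T_xN\to V_0$, let $\cR(L)$ be obtained from \eqref{eq:R} by substituting $L^*\beta^\circ$ for $\beta$ and $L^*\gamma^\circ$ for $\cF+d^\nabla\beta$. In our applications $\cR_x=\cR(L)$ for some $L$ with $\|L\|\leq1$. For such an $L$, choose orthonormal bases with $Le_i=\mu_iv_i$ and $0\leq\mu_i\leq1$. For $\epsilon\in\{\pm1\}^n$ define an isometry and a weight by
\[
L_\epsilon e_i=\epsilon_iv_i,\qquad \pi_\epsilon=\prod_i\frac{1+\epsilon_i\mu_i}2 .
\]
Then $\sum\pi_\epsilon=1$ and $\sum\pi_\epsilon L_\epsilon=L$. We write $L_+$ for $L_{(1,\dots,1)}$. The next lemma rests on the fact, familiar from the calculus of variations, that minors are affine along rank-one lines.

\begin{lemma}\label{lem:concave}
With this notation the following hold.
\begin{enumerate}[label=$(\arabic*)$]
\item $\cR(L)\geq\sum_\epsilon\pi_\epsilon\cR(L_\epsilon)$.
\item Suppose that $\cR(L_\epsilon)\geq0$ for all $\epsilon$, that $\cR(L)\sigma=0$, and that $\mu_k<1$. Then both $\sigma$ and $\bc(e_k)\sigma$ lie in $\ker\cR(L_+)$.
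\end{enumerate}
\end{lemma}

\begin{proof}
Keep the bases fixed and regard the $\mu_i$ as real variables. The endomorphisms $[L^*\gamma^\circ]$ and $B_{e_i}$ are affine in $\mu_k$, and $B_{e_k}$ does not involve $\mu_k$. Write $\dot B_i=\partial B_{e_i}/\partial\mu_k$. Then $\langle\cR(L)\sigma,\sigma\rangle$ is a polynomial of degree at most two in $\mu_k$, and the coefficient of $\mu_k^2$ is
\[
-\sum_{i\neq k}|\dot B_i\sigma|^2+\frac1m\Big|\sum_{i\neq k}\bc(e_i)\dot B_i\sigma\Big|^2 .
\]
The sums have $m$ terms, so this is nonpositive by the Cauchy--Schwarz inequality. Applying concavity on $[-1,1]$ to each variable in turn gives (1).

For (2), let $O$ be the reflection with $Oe_k=-e_k$. The isometries $L_+$ and $L_+O$ have positive weights, so by (1) both $\cR(L_+)$ and $\cR(L_+O)$ annihilate $\sigma$. Conjugation by $\bc(e_k)$ sends $\bc(\xi)$ to $-\bc(O\xi)$ and $\hc(v)$ to $-\hc(v)$. Hence it interchanges $\cR(L_+)$ and $\cR(L_+O)$, which proves (2).
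\end{proof}

When $L$ is an isometry, we use it to identify $T_xN$ with $V_0$, and we may compute in any orthonormal basis $e_0,\dots,e_m$. The space $E_x$ is then an orthogonal sum of copies of $\Lambda^*V_0\otimes\mathbb C$, with $\bc(v)=v\wedge{}-\iota_v$ and $\hc(v)=v\wedge{}+\iota_v$. The commuting involutions
\[
\omega_i=\hc(e_i)\bc(e_i)
\]
act by $-1$ on monomials containing $e_i$ and by $1$ on the others. Let $q$ be the degree in $e_1,\dots,e_m$, and put
\[
S=\omega_1+\dots+\omega_m=m-2q .
\]
Our potentials will satisfy $B_{e_i}=\hc(e_0)\bc(e_i)p_i$, where $p_i$ is a real polynomial in the $\omega_k$ with $k\neq0,i$. Then $B_{e_i}^2=p_i^2$ and $mA=\hc(e_0)\sum_ip_i$. Writing $p_k=p_0+s_k$ for $1\leq k\leq m$, we obtain
\begin{equation}\label{eq:quad}
-\sum_iB_{e_i}^2+mA^2=\frac nmp_0^2+\frac2mp_0\sum_ks_k+\frac1m\Big(\sum_ks_k\Big)^2-\sum_ks_k^2 .
\end{equation}

\subsection{Existence of a parallel section}\label{sec:par}
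Let $\widetilde M$ be one of the following manifolds of dimension $n+d$:
\begin{itemize}
\item a Riemannian product $(r_-,r_+)\times\widetilde X$, with $\widetilde X$ closed and $\chi(\widetilde X)\neq0$, where $r$ is the first coordinate;
\item an open ball of radius $r_+$ in $\sph^n$, where $r$ is the distance from the center. In this case $d=0$, and $r_+$ is the only end.
\end{itemize}
Let $N$ be connected and $P=(\sph^1)^d$. Let $h\colon N\times P\to\widetilde M$ be a smooth proper spin map of nonzero degree such that $r\circ h$ is a function on $N$, again denoted by $r$. Put $V=h^*T\widetilde M$. On each slice $N\times\{\tau\}$ we are in the situation of Subsection \ref{sec:div}, with $\R^d=T_\tau P$. Let $\beta$ be a potential depending smoothly on $\tau$. For a function $b(r)$, we denote by $A^b,\cQ^b,\cR^b$ the objects associated with $\beta+b\,\partial_r$.

\begin{proposition}\label{prop:par}
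Assume that $\cR\geq0$ on every slice. Assume that near each end $r_\pm$ there is a smooth function $G(r)>0$ such that $\pm G'\leq0$, the integral $\int dr/G$ diverges at $r_\pm$, and, near that end,
\begin{equation}\label{eq:hyp}
\cR^b\geq-|b'|+\frac nmb^2+\frac{G'}Gb\qquad\text{whenever }\pm b\leq0 .
\end{equation}
Then on some slice there is a nowhere vanishing smooth section $\sigma$ with $\cQ\sigma=0$ and $\cR\sigma=0$.
\end{proposition}

\begin{proof}
Choose regular values $t_j^\pm\to r_\pm$ of $r$ on $N$. They bound compact domains $N_j\subset N$ and $\widetilde M_j\subset\widetilde M$. Let $\nu$ and $\mathbf n=\pm\partial_r$ be their outward unit normals. We impose the boundary condition
\begin{equation}\label{eq:bc}
\Gamma\sigma=\sigma\ \text{ on }\partial N_j,\qquad\Gamma=\hc(\mathbf n)\bc(\nu).
\end{equation}

\textbf{Choice of $b$.} The operator $\mathcal D=\nabla_\nu+\bc(\nu)D$ is tangential, and its symbol anticommutes with $\Gamma$. Under \eqref{eq:bc} we have $\langle\mathcal D\sigma,\sigma\rangle=\frac12\langle(\mathcal D\Gamma+\Gamma\mathcal D)\sigma,\sigma\rangle$, which is of order zero. Moreover $b\,\hc(\partial_r)\bc(\nu)=-|b|\Gamma$ if $\pm b(t_j^\pm)\leq0$. So the vector field of Lemma \ref{lem:div} for $\beta+b\,\partial_r$ satisfies
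\begin{equation}\label{eq:bdry}
\langle U,\nu\rangle\leq(C_j-|b|)|\sigma|^2,
\end{equation}
with $C_j$ independent of $b$ and $\tau$.

Fix $r_1<r_2$ near $r_+$, and a smooth $\zeta\geq0$ with $\zeta=0$ for $r\leq r_1$ and $\zeta=1$ for $r\geq r_2$. Put $H(r)=\int_{r_1}^rG^{-1}$. For $0<\eta<1/H(t_j^+)$ consider
\[
b=-\frac mn\cdot\frac{\eta\,\zeta}{G\,(1-\eta H)} .
\]
On $[r_2,t_j^+]$ we have $-b'=\frac nmb^2+\frac{G'}Gb\geq0$, so the right side of \eqref{eq:hyp} vanishes there. Take $\eta$ so close to $1/H(t_j^+)$ that $|b(t_j^+)|\geq C_j+1$. Make the symmetric construction at $r_-$, if that end is present, and call the sum $b_j$.

Since $H(t_j^+)\to\infty$, the functions $b_j$ tend to $0$ smoothly on compact sets. Fix a compact domain $\Omega_0\subset N$ containing the regions where the cutoff functions vary. Then there are $\varepsilon_j\to0$ such that
\begin{equation}\label{eq:almost}
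\cR^{b_j}\geq-\varepsilon_j\ \text{ on }\Omega_0,\qquad\cR^{b_j}\geq0\ \text{ on }N_j\setminus\Omega_0 .
\end{equation}

\textbf{Solutions on $N_j$.} We use the following index formula. Let $h\colon(N',\partial N')\to(M',\partial M')$ be a spin map of compact oriented manifolds of equal dimension. Then \eqref{eq:bc} is a self-adjoint elliptic boundary condition for the Dirac operator on the spinor bundle of $TN'\oplus h^*TM'$, and the graded index is $\pm\deg(h)\chi(M')$. See \cite{Lott}, \cite[Section 2.1]{WX} and \cite[Section 2]{WX2}.

Apply this to $N_j\times P\to\widetilde M_j$, with the metric of $P$ rescaled. Let $D^P$ be the Dirac operator along $P$, and put $D_j=D-A^{b_j}$. Odd terms of order zero do not change the index. Hence for every $t>0$ there is a smooth $\sigma\neq0$ satisfying \eqref{eq:bc} and $(D_j+tD^P)\sigma=0$.

We claim that $D_j$, subject to \eqref{eq:bc}, has a kernel on some slice. We may assume $d>0$, so that $\partial_r$ is parallel and $D^P$ preserves \eqref{eq:bc}. If the claim fails, then ellipticity and the compactness of $P$ give $\|D_j\sigma\|\geq C^{-1}\|\sigma\|$ with $C$ independent of $t$. The anticommutator $D_jD^P+D^PD_j$ has order zero, because $\bc(TP)$ anticommutes with $\bc(TN)$ and with $A^{b_j}$. Therefore
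\[
0=\|(D_j+tD^P)\sigma\|^2\geq(C^{-2}-C't)\|\sigma\|^2,
\]
which is false for small $t$. This proves the claim.

Let $\sigma_j\neq0$ be an element of the kernel on $N_j\times\{\tau_j\}$. By Lemma \ref{lem:div} and \eqref{eq:bdry},
\begin{equation}\label{eq:energy}
\int_{N_j}\big(|\cQ^{b_j}\sigma_j|^2+\langle\cR^{b_j}\sigma_j,\sigma_j\rangle\big)+\int_{\partial N_j}|\sigma_j|^2\leq0 .
\end{equation}

\textbf{Passage to the limit.} A section which is parallel for some connection and vanishes at a point vanishes on the component of that point. Every component of $N_j$ has nonempty boundary, since $N$ is connected and noncompact. Hence \eqref{eq:almost} and \eqref{eq:energy} show that $\sigma_j$ is not identically zero on $\Omega_0$. Normalize so that $\int_{\Omega_0}|\sigma_j|^2=1$. Then $\int_{N_j}|\cQ^{b_j}\sigma_j|^2\leq\varepsilon_j$. We may assume that $\tau_j\to\tau$, and we identify the bundles on nearby slices by parallel transport.

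The $\sigma_j$ are bounded in $L^2(\Omega)$ for each compact connected smooth domain $\Omega\supset\Omega_0$. Otherwise, by Rellich's theorem, a subsequence of $\sigma_j/\|\sigma_j\|_{L^2(\Omega)}$ would converge to a nonzero $\cQ$-parallel section vanishing on $\Omega_0$. Thus a subsequence of $\sigma_j$ converges weakly in $H^1_{\mathrm{loc}}$ and strongly in $L^2_{\mathrm{loc}}$ to some $\sigma\neq0$ with $\cQ\sigma=0$. This section is smooth and vanishes nowhere. By \eqref{eq:almost} and \eqref{eq:energy} we have $\int_\Omega\langle\cR\sigma,\sigma\rangle\leq0$ for every $\Omega$ as above. Since $\cR\geq0$, it follows that $\cR\sigma=0$.
\end{proof}

\section{Scalar curvature rigidity of warped product spaces}\label{sec:warp}

In this section we prove Theorem \ref{thm:main}. Let $f=(r,f_X)\colon N\to M$ be a comparison map. Under (A), the function $\varphi$ takes arbitrarily small values near both ends. So in both cases it has a critical point $r_0$, and $(r_0-r)\psi\geq0$.

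\subsection{The twisting bundle}\label{sec:twist}
Replace the metric of each flat torus factor by a smaller flat metric which is a product of circles. This does not change $\Sc_g$, keeps $f$ a comparison map, and does not affect (I). No such factor occurs in (B) or (II). Even dimensional convex hypersurfaces belong to class (ii), which is closed under products. We may therefore assume that
\[
X=X_0\times Z_1\times\dots\times Z_d,
\]
where $X_0$ belongs to class (ii) or is a point, and each $Z_i$ is a convex hypersurface of odd dimension $l_i$.

Let $Z\subset\R^{l+1}$ be a closed convex hypersurface with position vector $z$ and Gauss map $\mathbf n_Z$, and fix $z_*\in\sph^l$. Define a map $\alpha\colon Z\times\sph^1\to\sph^{l+1}$ of degree $\pm1$ by
\begin{equation}\label{eq:alpha}
\alpha_\tau(z)=\begin{cases}(\mathbf n_Z(z)\sin\tau,\cos\tau),&0\leq\tau\leq\pi,\\ (z_*\sin\tau,\cos\tau),&\pi\leq\tau\leq2\pi.\end{cases}
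\end{equation}
Let $\vartheta_\tau=(\sin\tau\,dz,0)$ in the first case and $\vartheta_\tau=0$ in the second. Both families become smooth when $\tau$ is reparametrized so as to pause at $0$ and at $\pi$. For fixed $\tau$, the $1$-form $\vartheta_\tau$ on $Z$ takes values in $\alpha_\tau^*T\sph^{l+1}$. It is $d^\nabla$-closed, since it is closed as an $\R^{l+2}$-valued form. In the first case $\alpha_\tau^*T\sph^{l+1}=TZ\oplus\R$, with curvature $\sin^2\tau\,R^Z\oplus0$ by the Gauss equation. In the second case this bundle is flat.

Put $\widetilde X=X_0\times\prod_i\sph^{l_i+1}$, so that $\chi(\widetilde X)=2^d\chi(X_0)\neq0$. Composing $f\times\id_P$ with the maps \eqref{eq:alpha} gives a proper spin map
\[
h\colon N\times P\to(-c,c)\times\widetilde X
\]
of nonzero degree. We give the target the product metric and let $V$ be the pull-back of its tangent bundle. On each slice, the identity of $TX_0$ and the forms $\vartheta_{\tau_i}$ pull back to a $V$-valued $1$-form $\vartheta$ with $d^\nabla\vartheta=0$.

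At each point we can embed $V_0=\R\partial_r\oplus TX$, with the metric $dr^2+g_X$, isometrically into $V$ in such a way that
\[
\vartheta=T_\tau\circ df_X,\qquad R^V(\xi,\xi')=R^X(\vartheta\xi,\vartheta\xi')\oplus0 .
\]
Here $T_\tau$ is the identity on $TX_0$ and is multiplication by a number in $[0,1]$ on each $TZ_i$. Since $f$ is distance non-increasing, the map
\[
L=(dr,\varphi\,\vartheta)\colon T_xN\to V_0
\]
has norm at most one. If $L$ is an isometry, then so is $df$.

\subsection{The potential}
Let $J=(r_-,r_+)\subset(-c,c)$ contain $r_0$. We use a function $\theta$ on $J$ and a number $\delta\in(0,1]$ of one of two kinds.
\begin{enumerate}[label=(\alph*)]
\item $\theta=0$ and $\delta=1$.
\item $n\geq3$, the curvature operator of $X$ is at least $K>0$, and $\theta=w'/(\lambda_nw)$. Here $w>0$ on $J$, $w'(r_0)=0$, and
\[
(\varphi^nw')'+\lambda_n\kappa\,\varphi^{n-2}w=0
\]
for a smooth function $\kappa$ with $0\leq\kappa\leq(1-\delta)K$.
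\end{enumerate}
With $\kappa=0$ in case (a), we have in both cases
\begin{equation}\label{eq:ric}
\theta'+n\psi\theta+\lambda_n\theta^2=-\frac{\kappa}{\varphi^2},\qquad(r_0-r)\theta\geq0,\qquad\psi\theta\geq0,\qquad\theta'\leq0 .
\end{equation}
Define $\Theta\in\Omega^2(N;\Lambda^2V)$ by $\Theta(\xi,\xi')=\vartheta\xi'\wedge\vartheta\xi$. Over $J$ we take the potential
\[
\beta=a\,\partial_r-\tfrac12\theta\varphi^2\,\partial_r\wedge\Theta,\qquad a=\tfrac m2\psi+\tfrac{m(m-1)}4\theta .
\]
For $\theta=0$ this gives the operator of \cite{CZ,WX}. Since $\partial_r$ is parallel and $d^\nabla\Theta=0$,
\begin{equation}\label{eq:dbeta}
d^\nabla\beta=a'\,\partial_r\otimes dr-\tfrac12(\theta'+2\psi\theta)\varphi^2\;dr\wedge(\partial_r\wedge\Theta).
\end{equation}
Thus $\beta$, $d^\nabla\beta$ and $\cF$ are pull-backs under $L$ of algebraic forms on $V_0$. The same holds after adding $b\,\partial_r$, so Subsection \ref{sec:red} applies.

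Let $\eta_\nu$ be an orthonormal eigenbasis of the curvature operator of $X$, with eigenvalues $\Lambda_\nu\geq0$. Each $\eta_\nu\in\Lambda^2TX=\mathfrak{so}(TX)$ acts on $\Lambda^*V_0$ as a derivation. By \cite{GM}, the Weitzenb\"ock endomorphism $\cW=\Delta-\nabla^*\nabla$ on the forms of $\R\times X$ satisfies
\begin{equation}\label{eq:GM}
\cW=\sum_\nu\Lambda_\nu\eta_\nu^*\eta_\nu\geq0,\qquad\sum_\nu\eta_\nu^*\eta_\nu=\sfq:=q(m-q),
\end{equation}
where $e_0=\partial_r$, so that $q$ is the degree along $X$. It commutes with $q$ and $\omega_0$. In both cases (a) and (b) we get $\kappa\sfq\leq(1-\delta)\cW$.

\begin{proposition}\label{prop:warp}
Let $(r_0-r)b\geq0$. For every isometry $L'\colon T_xN\to V_0$,
\begin{align*}
\cR^b(L')\geq{}&\tfrac14(\Sc_{\bg}-f^*\Sc_g)+\delta\varphi^{-2}\cW+\tfrac m2|\psi'|(1-\omega_0)\\
&-|b'|+\tfrac nmb^2+\big(n\psi+(m-1)\theta\big)b .
\end{align*}
\end{proposition}

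\begin{proof}
For the identity map of $\R\times X$, the twisted Dirac operator is $d+d^*$. Comparing the Lichnerowicz and Weitzenb\"ock formulas, we see that at an isometry $[\cF]=\varphi^{-2}(\cW-\frac14\Sc_{g_X})$. Since
\begin{equation}\label{eq:Sc}
\Sc_g=\varphi^{-2}\Sc_{g_X}-2m\psi'-nm\psi^2,
\end{equation}
we obtain
\begin{equation}\label{eq:term1}
\tfrac14\Sc_{\bg}+[\cF]=\tfrac14(\Sc_{\bg}-f^*\Sc_g)+\varphi^{-2}\cW-\tfrac m2\psi'-\tfrac{nm}4\psi^2 .
\end{equation}
Put $t=\frac m2\psi+b$ and
\[
\sfe=\sum_{1\leq j<k\leq m}\omega_j\omega_k=\frac{S^2-m}2=\frac{m(m-1)}2-2\sfq .
\]
At an isometry $\varphi^2\Theta=\sum_{1\leq j<k}(e_k\wedge e_j)\otimes(e_j\wedge e_k)$. Hence $B_{e_i}=\hc(e_0)\bc(e_i)p_i$, where
\[
p_i=a+b-\frac\theta2\sum_{\substack{1\leq j<k\leq m\\ j,k\neq i}}\omega_j\omega_k .
\]
So $p_0=t+\sfq\theta$ and $s_k=\frac\theta2(\omega_kS-1)$. Using $S^2=m^2-4\sfq$, we find
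\[
\sum_ks_k=\sfe\theta,\qquad\frac1m\Big(\sum_ks_k\Big)^2-\sum_ks_k^2=\frac{S^2(S^2-m^2)}{4m}\theta^2=-\frac{\sfq(m^2-4\sfq)}m\theta^2 .
\]
Now \eqref{eq:quad} and \eqref{eq:dbeta} give
\begin{align}
-\sum_iB_{e_i}^2+mA^2&=\tfrac nmt^2+\tfrac2m(n\sfq+\sfe)t\theta+\big(\tfrac nm\sfq-1\big)\sfq\theta^2,\label{eq:term2}\\
[d^\nabla(\beta+b\,\partial_r)]&=\omega_0(t'+\sfq\theta'-\sfe\psi\theta).\label{eq:term3}
\end{align}
The sum of \eqref{eq:term1}, \eqref{eq:term2} and \eqref{eq:term3} is
\begin{align*}
\cR^b(L')={}&\tfrac14(\Sc_{\bg}-f^*\Sc_g)+\varphi^{-2}\cW-\tfrac m2\psi'(1-\omega_0)\\
&+\sfq\Big(\omega_0\theta'+\big(\tfrac nm\sfq-1\big)\theta^2\Big)+\big(n\sfq+(1-\omega_0)\sfe\big)\psi\theta\\
&+\omega_0b'+\tfrac nmb^2+\Big(n\psi+(m-1)\big(1+\tfrac2m\sfq\big)\theta\Big)b .
\end{align*}
Since $\theta b\geq0$, the third line is at least the second line in the statement.

It remains to bound the second line of the last display below by $-\kappa\sfq/\varphi^2$, which is at least $-(1-\delta)\cW/\varphi^2$. This is trivial in case (a), so let $m\geq2$. We work on a joint eigenspace of $q$ and $\omega_0$. If $\sfq\neq0$, then $\sfq\geq m-1$, and so
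\[
\tfrac nm\sfq-1\geq m-1-\tfrac1m=\lambda_n>0 .
\]
For $\omega_0=1$, the line is therefore at least $\sfq(\theta'+n\psi\theta+\lambda_n\theta^2)=-\kappa\sfq/\varphi^2$. For $\omega_0=-1$, it is nonnegative by \eqref{eq:ric}, because $n\sfq+2\sfe=m(m-1)+(m-3)\sfq\geq0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $G>0$ be a function on $J$ with $G'/G=n\psi+(m-1)\theta$. By Proposition \ref{prop:warp} and Lemma \ref{lem:concave}(1), all the hypotheses of Proposition \ref{prop:par} on $\cR$ and $\cR^b$ hold, provided that $\int dr/G$ diverges at both ends of $J$.

\begin{proof}[Proof under condition \textup{(A)}]
Take $J=(-c,c)$, $\theta=0$ and $G=\varphi^n$. Proposition \ref{prop:par} gives a nowhere vanishing $\sigma$ with $\cQ\sigma=0$ and $\cR\sigma=0$.

\textbf{Extremality.} Put $C_\xi=\hc(\partial_r)\bc(\xi)$, so that $C_\xi C_{\xi'}+C_{\xi'}C_\xi=2\langle\xi,\xi'\rangle$. For the isometry $L_\epsilon$ we have $\omega_0=C_{L_\epsilon^*\partial_r}$, and $\sum\pi_\epsilon L_\epsilon^*\partial_r=\nabla r$. Proposition \ref{prop:warp} and Lemma \ref{lem:concave}(1) therefore give
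\begin{equation}\label{eq:avg}
\cR\geq\tfrac14(\Sc_{\bg}-f^*\Sc_g)+\tfrac m2|\psi'|(1-C_{\nabla r}).
\end{equation}
Both terms are nonnegative and $\cR\sigma=0$. Hence $\Sc_{\bg}=f^*\Sc_g$.

From now on assume that $\log\varphi$ is not affine on any interval, so that $\{\psi'<0\}$ is dense in $(-c,c)$. Let $N^\circ=\{\psi'(r)<0\}\subset N$. By \eqref{eq:avg},
\begin{equation}\label{eq:unit}
C_{\nabla r}\sigma=\sigma\quad\text{and}\quad|\nabla r|=1
\end{equation}
on $N^\circ$. On the nonempty open set $\{dr\neq0\}$ the function $r$ is an open map, so $N^\circ$ is dense in that set. Thus $\{dr\neq0\}=\{|\nabla r|=1\}$ is open and closed, and equals $N$. It follows that $N^\circ$ is dense in $N$ and that \eqref{eq:unit} holds everywhere.

\textbf{Part (I).} The equation $\cQ\sigma=0$ reads $\nabla_\xi\sigma=\frac12\psi C_\xi\sigma$. Differentiating \eqref{eq:unit}, we get
\[
C_{\nabla_\xi\nabla r}\sigma=\tfrac12\psi(C_\xi-C_{\nabla r}C_\xi)\sigma=\psi\big(C_\xi-dr(\xi)C_{\nabla r}\big)\sigma .
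\]
As $\sigma$ vanishes nowhere, $\nabla^2r=\psi(\bg-dr^2)$. Since $r$ is proper, the flow of $\nabla r$ identifies $N$ with $(-c,c)\times Y$ and $\bg$ with $dr^2+g_r$, where $\partial_rg_r=2\psi g_r$. So $g_r=\varphi^2g_Y$. The vector $f_*\nabla r$ has length at most one and $\partial_r$-component one. Hence it equals $\partial_r$, and $f=\id\times f_Y$.

\textbf{Part (II).} Let $x\in N^\circ$, and suppose that $L$ is not an isometry at $x$. Identify $T_xN$ with $V_0$ by $L_+$. By Lemma \ref{lem:concave}(2), there is a unit vector $v$ such that $\sigma$ and $\bc(v)\sigma$ lie in $\ker\cR(L_+)$. By Proposition \ref{prop:warp} and \eqref{eq:GM}, both are fixed by $\omega_0$ and annihilated by every $\eta_\nu$ with $\Lambda_\nu>0$. The commutator of $\eta_\nu$ and $\bc(v)$ is $\bc(\eta_\nu v)$, so $\eta_\nu v=0$ for these $\nu$. The component $v'$ of $v$ along $X$ then satisfies
\[
\Ric_X(v',v')=\sum_\nu\Lambda_\nu|\eta_\nu v'|^2=0 .
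\]
Hence $v=\pm\partial_r$. But $\bc(\partial_r)$ anticommutes with $\omega_0$, a contradiction. So $df$ is an isometry on $N^\circ$, and by density on $N$.
\end{proof}

\begin{proof}[Proof under condition \textup{(B)}]
The zeros of the solution of \eqref{eq:w} are simple. So for small $\delta>0$, the solution with $K$ replaced by $(1-\delta)K$ still has zeros $z_-<r_0<z_+$. Let $J=(r_-,r_+)$ be any interval with $-c<r_-<z_-$ and $z_+<r_+<c$.

We choose $\kappa$ in (b) so that $w$ vanishes at $r_\pm$. Fix a smooth $\zeta\colon[0,\infty)\to[0,1]$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For $r\geq r_0$ and $s>0$, put
\[
\kappa(r)=(1-\delta)K\,\zeta\big((r-r_0)/s\big),
\]
and normalize $w(r_0)=1$. For small $s$ the solution $w$ is positive on $[r_0,r_+]$, and for large $s$ it is not. At the least $s$ for which positivity fails, $w$ is nonnegative on $[r_0,r_+]$ and has a zero there. Zeros are simple, so the only zero is $r_+$. We proceed in the same way for $r\leq r_0$. The resulting $\kappa$ is constant near $r_0$, hence smooth. Now
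\[
G=\varphi^nw^{(m-1)/\lambda_n},
\]
and $(m-1)/\lambda_n>1$. So $\int dr/G$ diverges at both ends of $J$.

Some component $N_J$ of $f^{-1}(J\times X)$ maps properly to $J\times X$ with nonzero degree. Proposition \ref{prop:par} applies to it. The arguments above for extremality, for the density of $N^\circ$, and for (II) used only Proposition \ref{prop:warp}, Lemma \ref{lem:concave} and $\cR\sigma=0$. Since $\Ric_X>0$, they show that $\Sc_{\bg}=f^*\Sc_g$ on $N_J$, and that $f|_{N_J}$ is a local isometry if $\log\varphi$ is not affine on any interval.

Fix a regular value of $f$ in $(z_-,z_+)\times X$. Every $N_J$ contains one of its finitely many preimages. Hence there are intervals $J_i$ increasing to $(-c,c)$ such that the $N_{J_i}$ have a point in common. Every path starting at that point lies in some $N_{J_i}$, so $\bigcup_iN_{J_i}=N$. This proves extremality and (II). For a local isometry we have $|\nabla r|=1$ and $\nabla^2r=\psi(\bg-dr^2)$, so (I) follows as before.
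\end{proof}

\section{Scalar curvature rigidity of geodesic balls}\label{sec:ball}

In this section $M$ is the open ball of radius $R$ in the unit sphere $(\sph^n,g)$, and $r$ is the distance from its center. Put
\[
F=\cos r-\cos R>0,\qquad W=\nabla\log F=u\,\partial_r,\qquad u=-\frac{\sin r}F .
\]
For a comparison map $f\colon N\to M$, we take $V=f^*TM$ and
\[
\beta=\tfrac12\,(mW-df\wedge W),\qquad\text{where }(df\wedge W)(\xi)=f_*\xi\wedge W .
\]
This is the pull-back of a smooth form on $M$, so Subsection \ref{sec:red} applies with $L=df$. The operator $D-A$ is of the kind that \cite{WX2} attaches to the conformal metric $F^{-2}g$. That paper requires the conformal metric to have nonnegative curvature operator, whereas here it has constant curvature $-\sin^2R$.

\begin{proposition}\label{prop:ball}
Let $b\leq0$ vanish near $r=0$, and let $G=F\sin^mr$. For every isometry $L'\colon T_xN\to V_x$, we have on forms of degree $\ell$
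\begin{align*}
\cR^b(L')\geq{}&\frac{\Sc_{\bg}-nm}4-\ell(n-\ell)\frac{\cos R}F+\ell(\ell-1)\frac{1-\cos r\cos R}{F^2}\\
&-|b'|+\frac nmb^2+\frac{G'}Gb .
\end{align*}
\end{proposition}

\begin{proof}
Take $e_0=\partial_r$. At the center, where $u=b=0$, take any unit vector. As in \eqref{eq:GM}, the Weitzenb\"ock endomorphism of $\sph^n$ is $\ell(n-\ell)$, so
\[
[\cF]=\ell(n-\ell)-\tfrac14nm .
\]
For the potential $\beta+b\,\partial_r$ we have $B_{e_i}=\hc(e_0)\bc(e_i)p_i$ with
\[
p_i=b+\frac u2\Big(m-\sum_{k\neq0,i}\omega_k\Big).
\]
Thus $p_0=b+qu$ and $s_k=u\omega_k/2$, and \eqref{eq:quad} gives
\[
-\sum_iB_{e_i}^2+mA^2=q^2u^2+(2q+1)ub+\tfrac nmb^2 .
\]
Since $\nabla^2F=-\cos r\cdot g$, we have $\nabla_{e_i}W=h_ie_i$ with $h_i=-F^{-1}\cos r-u^2\delta_{i0}$. Using $d^\nabla df=0$, we obtain
\begin{align*}
[d^\nabla\beta]&=\frac12\sum_ih_i\omega_i\sum_{j\neq i}(1-\omega_j)=-\frac{\cos r}F\big(\ell(n-\ell)-\ell(\ell-1)\big)-u^2q\,\omega_0,\\
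[d^\nabla(b\,\partial_r)]&=\omega_0b'+(m-2q)b\cot r .
\end{align*}
We have $\ell=q$ if $\omega_0=1$, and $\ell=q+1$ if $\omega_0=-1$. In both cases $q(q-\omega_0)=\ell(\ell-1)$. Adding the terms,
\begin{align*}
\cR^b(L')={}&\frac{\Sc_{\bg}-nm}4+\ell(n-\ell)\Big(1-\frac{\cos r}F\Big)+\ell(\ell-1)\Big(u^2+\frac{\cos r}F\Big)\\
&+\omega_0b'+\frac nmb^2+(u+m\cot r)b+2q(u-\cot r)b .
\end{align*}
The proposition now follows from $G'/G=u+m\cot r$ and the identities
\begin{gather*}
1-\frac{\cos r}F=-\frac{\cos R}F,\qquad u^2+\frac{\cos r}F=\frac{1-\cos r\cos R}{F^2},\\
u-\cot r=-\frac{1-\cos r\cos R}{F\sin r}<0 .\qedhere
\end{gather*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
Let $R\geq\pi/2$, so that $\cos R\leq0$. Near $R$ the function $G$ is decreasing and $G\leq C(R-r)$, so $\int dr/G$ diverges. By Proposition \ref{prop:ball} and Lemma \ref{lem:concave}(1), we have $\cR\geq\frac14(\Sc_{\bg}-nm)\geq0$, and \eqref{eq:hyp} holds. Proposition \ref{prop:par} gives a nowhere vanishing $\sigma$ with $\cR\sigma=0$. Hence $\Sc_{\bg}=n(n-1)$, and $M$ is extremal.

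Let $R>\pi/2$. By Proposition \ref{prop:ball}, the kernel of $\cR(L_+)$ consists of forms of degree zero. It cannot contain both $\sigma$ and $\bc(e_k)\sigma$. By Lemma \ref{lem:concave}(2), all singular values of $df$ equal one. So $M$ is rigid.

Let $R=\pi/2$. Write $(x_1,x_2)=\varrho(\cos\phi,\sin\phi)$ for the first two coordinates of $\R^{n+1}$. Then $M=\{x_2>0\}$ is given by $\varrho>0$ and $0<\phi<\pi$. The embedding $M\to\sph^n$ which replaces $\phi$ by $\sqrt2\,\phi$ pulls $g$ back to $\bg=g+\varrho^2d\phi^2$. The identity $(M,\bg)\to(M,g)$ is a comparison map but not a local isometry.

Finally let $R<\pi/2$. In stereographic coordinates $M=\{|y|<s\}$ with $s<1$. The dilation $y\mapsto y/s$ multiplies spherical lengths by
\[
\frac{s(1+|y|^2)}{s^2+|y|^2}\geq\frac{1+s^2}{2s}=:\Lambda>1 .
\]
Let $\bg$ be $\Lambda^{-2}$ times the pull-back of $g$ under this dilation. Then $\bg\geq g$ and $\Sc_{\bg}=\Lambda^2n(n-1)$. So $M$ is neither extremal nor rigid.
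\end{proof}

\section{Sharpness for toric and spherical bands}\label{sec:bands}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Both sufficiency statements are contained in Theorem \ref{thm:main}. For necessity we construct metrics $\bg\geq g$ on $M$ and take $f=\id$.

Suppose that (A) fails, say $\int_0^c\varphi^{-n}<\infty$. Put
\[
v(r)=1+\int_r^c(s+c)\varphi(s)^{-n}\,ds\geq1,\qquad\bg=dr^2+v^{4/n}\varphi^2g_X .
\]
By \eqref{eq:Sc},
\[
\Sc_{\bg}-\Sc_g=-\frac{4m}n\cdot\frac{(\varphi^nv')'}{\varphi^nv}=\frac{4m}{n\varphi^nv}>0,
\]
so $M$ is not extremal.

Next let $v\geq1$ be any smooth function such that $v-1$ has compact support. Choose $\bar\varphi>0$ with $\bar\varphi'/\bar\varphi=v\psi$. The ratio $\bar\varphi/\varphi$ is constant near each end, so after multiplying by a constant we have $\bar\varphi\geq\varphi$. Then
\[
\bg=v^2dr^2+\bar\varphi^2g_X\geq g,\qquad\Sc_{\bg}-\Sc_g=2m\psi'\,(1-v^{-1}).
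\]
If $\psi'>0$ on an interval, let $v-1\not\equiv0$ be supported there. This shows that $M$ is not extremal. If $\psi'=0$ on an interval, the same choice gives a comparison map with $|\nabla r|<1$ somewhere, so (I) fails.
\end{proof}

For spherical leaves, we obtain competitors by changing the topology of the leaf.

\begin{example}\label{ex:sphere}
Let $n\geq3$ and let $X$ be the unit sphere $\sph^m$. Suppose that for some $\lambda>n-2$ the equation $(\varphi^nw')'+\lambda\varphi^{n-2}w=0$ has a solution with $\inf_{(-c,c)}w>0$. Put
\[
N=(-c,c)\times\sph^{m-1}\times\sph^1,\qquad\bg=dr^2+\varphi^2\big(g_{\sph^{m-1}}+\Lambda^2w^2d\tau^2\big).
\]
The smoothed map $\alpha\colon\sph^{m-1}\times\sph^1\to\sph^m$ of \eqref{eq:alpha} has degree $\pm1$ and satisfies $\alpha^*g_{\sph^m}\leq g_{\sph^{m-1}}+C\,d\tau^2$. So $f=\id\times\alpha$ is distance non-increasing when the constant $\Lambda$ is large. The scalar curvature of $\bg$ is that of $dr^2+\varphi^2g_{\sph^{m-1}}$ minus $2\Delta(\varphi w)/(\varphi w)$, where $\Delta=\partial_r^2+(m-1)\psi\partial_r$ on functions of $r$. With \eqref{eq:Sc} this gives
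\[
\Sc_{\bg}-f^*\Sc_g=-\frac{2(\varphi^nw')'}{\varphi^nw}-\frac{2(n-2)}{\varphi^2}=\frac{2(\lambda-n+2)}{\varphi^2}>0 .
\]
Hence $M$ is not extremal.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:band}]
Here $\varphi=\cos r$, $X=\sph^{n-1}$, $K=1$ and $r_0=0$. Let $w$ solve \eqref{eq:cos}; it is an even function. As long as $w>0$, the function $w'\cos^nr$ is negative and decreasing for $r>0$. Since $\int^{\pi/2}\cos^{-n}r\,dr=\infty$, it follows that $\rho_n(\lambda)<\pi/2$. Theorem \ref{thm:main}, under condition (B), shows that $M_c$ is rigid for $c>\rho_n(\lambda_n)$.

In the variable $x=\tan r$, equation \eqref{eq:cos} becomes
\[
\mathcal Lw:=(1+x^2)w_{xx}-(n-2)xw_x+\lambda w=0 .
\]
The function $v=1-\lambda x^2/2$ satisfies $\mathcal Lv=\lambda(n-3-\lambda/2)x^2$, which is nonnegative for $\lambda=\lambda_n$ and $n\geq4$. As long as $w>0$, we then have
\[
\big(\varphi^n(wv'-vw')\big)'=\varphi^{n-2}w\,\mathcal Lv\geq0 ,
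\]
so $v/w$ is non-decreasing for $r\geq0$, and $w\leq v$. Thus $\tan^2\rho_n(\lambda_n)\leq2/\lambda_n$. This proves (1).

If $c<\rho_n(n-2)$, then $w$ is positive on $[-c,c]$ for $\lambda$ slightly larger than $n-2$. So (2) follows from Example \ref{ex:sphere}.

For (3), put $z=x\sqrt{n-2}$. The equation becomes
\[
\Big(1+\frac{z^2}{n-2}\Big)w_{zz}-zw_z+\frac\lambda{n-2}w=0 .
\]
For both $\lambda=\lambda_n$ and $\lambda=n-2$, its solution converges locally uniformly as $n\to\infty$ to the even solution
\[
1-\frac{z^2}2-\frac{z^4}{24}-\frac{z^6}{240}-\cdots
\]
of $w''-zw'+w=0$. The positive zero $z_0$ of the latter is simple. Hence $\sqrt{n-2}\,\tan\rho_n(\lambda)\to z_0$ in both cases.
\end{proof}

Theorem \ref{thm:band} leaves an interval of widths undecided in each dimension.

\begin{question}\label{q:band}
For which $c$ with $\rho_n(n-2)\leq c\leq\rho_n(\lambda_n)$ is the band $M_c\subset\sph^n$ extremal?
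\end{question}

\end{document}
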